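\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MS}{M_{\operatorname S}}
\newcommand{\CS}{C_{\operatorname S}}

\begin{document}
\title[The sharp Solyanik exponent]{The sharp Solyanik exponent for planar convex bases dominated by the strong maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a basis of convex sets in $\R^n$ and let $C_\B(\alpha)$ be the sharp Tauberian constant of its maximal operator $M_\B$. For cubes, balls, and axis-parallel rectangles one has $C_\B(\alpha)-1\lesssim(1-\alpha)^{1/n}$ as $\alpha\to1^-$. We show that this estimate fails for general homothecy invariant density bases of convex sets: one can have $C_\B(\alpha)-1\gtrsim(1-\alpha)^{1/n^2}$ although $M_\B$ is pointwise comparable to the strong maximal operator. In the plane we prove the matching bound
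\[
C_\B(\alpha)-1\lesssim(1-\alpha)^{1/4}\log^2\frac1{1-\alpha}
\]
for every basis of convex sets dominated by the strong maximal operator. Thus $1/4$ is the critical H\"older exponent for the halo functions of this class. We also show that the planar rectangles with directions in a set $\Omega$ have a halo function of class $C^{1/2}$ if and only if $\Omega$ is finite.
\end{abstract}
\maketitle

\section{Introduction}

In most questions about differentiation of integrals, a convex set may be replaced by any larger set of comparable measure. This changes the maximal operator by a bounded factor, which does not affect weak type estimates. The present paper concerns a question where bounded factors do matter: how much larger than a set $E$ can a union of convex sets be, if each of them is almost contained in $E$?

By a \emph{basis} we mean a family $\B$ of bounded open subsets of $\R^n$, and by a \emph{density basis} one that differentiates $L^\infty(\R^n)$. Its maximal operator and its \emph{sharp Tauberian constants} are
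\[
M_\B f(z)\coloneqq\sup_{z\in K\in\B}\frac1{|K|}\int_K|f|,\qquad
C_\B(\alpha)\coloneqq\sup_{0<|E|<\infty}\frac{|\{M_\B\chi_E>\alpha\}|}{|E|},
\]
where $0<\alpha<1$. The \emph{halo function} is $\phi_\B(u)\coloneqq C_\B(1/u)$ for $u>1$, and $\phi_\B(u)\coloneqq u$ on $[0,1]$. For the basis of all axis-parallel rectangles we write $\MS$ and $\CS$; thus $\MS$ is the strong maximal operator.

A \emph{Solyanik estimate} with exponent $p$ is a bound $C_\B(\alpha)-1\lesssim(1-\alpha)^p$ for $\alpha$ near $1$. The first such bounds are due to Solyanik \cite{Sol}; see also \cite{HP14}. In particular
\begin{equation}\label{e.sol}
\CS(\alpha)-1\sim_n(1-\alpha)^{1/n},\qquad\alpha\to1^-,
\end{equation}
and the same holds for axis-parallel cubes. For Euclidean balls Hagelstein and Parissis \cite{HP14} obtained the exponent $1/(n+1)$, and Mukherjee \cite{Muk} has recently obtained the optimal exponent $2/(n+1)$. Without convexity the halo function of a density basis can jump at $1$, as shown by Beznosova and Hagelstein \cite{BH}. It was conjectured in \cite{HP14} that this does not happen for homothecy invariant density bases of convex sets. For such bases the behavior at $1$ governs the regularity of the whole halo function.

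\begin{thm}[Hagelstein and Parissis {\cite[Theorem 5]{HP15}}]\label{t.hp}
Let $\B$ be a homothecy invariant density basis of convex sets in $\R^n$. If $\B$ satisfies a Solyanik estimate with exponent $p\in(0,1)$, then $\phi_\B\in C^p([0,\infty))$.
\end{thm}

This leaves the question of which $p$ one may take. The sharp exponents listed above are all at least $1/n$, and there is a plausible reason to expect this in general: a cap of relative height $s$ of a convex body contains at least the fraction $s^n$ of its volume. Our first result shows that this expectation is wrong, even for a basis whose maximal operator is comparable to $\MS$. Let
\[
K_0\coloneqq\{(s,y)\in\R\times\R^{n-1}:\ 0<s<1,\ s<y_c<2s\ \text{ for }1\le c\le n-1\},
\]
and let $\mathcal P$ consist of all translates of the images of $K_0$ under positive diagonal matrices. Since $K_0$ contains an axis-parallel rectangle and is contained in one, we have $M_{\mathcal P}f\sim_n\MS f$ pointwise, and $\mathcal P$ is a homothecy invariant density basis. In the plane it consists of triangles.

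\begin{thm}\label{t.lower}
For $n\ge2$ and $\alpha$ close to $1$ we have $C_{\mathcal P}(\alpha)-1\gtrsim_n(1-\alpha)^{1/n^2}$.
\end{thm}

Our main result is that in the plane no basis of this kind has a smaller exponent. Write $R_K$ for the smallest open axis-parallel rectangle containing $K$. We call a basis $\B$ of convex sets \emph{$\kappa$-dominated} if $|K|\ge\kappa|R_K|$ for all $K\in\B$. In that case $M_\B\le\kappa^{-1}\MS$.

\begin{thm}\label{t.upper}
Let $\B$ be a $\kappa$-dominated basis of convex sets in $\R^2$. Then for $\alpha$ close to $1$,
\[
C_\B(\alpha)-1\lesssim_\kappa(1-\alpha)^{1/4}\log^2\frac1{1-\alpha}.
\]
\end{thm}

No invariance is assumed here, and the exponent does not depend on $\kappa$. This confirms the conjecture of \cite{HP14} for these bases, with the best possible power. Combining the three theorems we obtain the following.

\begin{cor}
If $\B$ is a homothecy invariant $\kappa$-dominated basis of convex sets in $\R^2$, then $\phi_\B\in C^p([0,\infty))$ for every $p<1/4$. For $\B=\mathcal P$ this fails for every $p>1/4$.
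\end{cor}

The loss also occurs for the classical bases of rectangles. Given a nonempty set $\Omega$ of directions in the plane, let $\B_\Omega$ consist of all rectangles with a side in a direction from $\Omega$. This is a density basis when $\Omega$ is a lacunary sequence; see \cite{NSW}.

\begin{thm}\label{t.dir}
If $\Omega$ is infinite then $C_{\B_\Omega}(\alpha)-1\gtrsim(1-\alpha)^{1/3}$ for $\alpha$ close to $1$. The halo function of $\B_\Omega$ belongs to $C^{1/2}([0,\infty))$ if and only if $\Omega$ is finite.
\end{thm}

Theorems \ref{t.lower} and \ref{t.dir} come from one construction, given in \S\ref{s.nik}, in the spirit of Nikodym sets. For Theorem \ref{t.upper} we study a set $G$ each of whose points is the end of a thin tube that nearly misses $G$. By \eqref{e.sol}, the rectangle having this tube as its diagonal usually contains much more of $G$ than the tube would suggest. We measure the discrepancy by relative entropy and show that it can be summed over all dyadic rectangles. Telescoping entropy across scales is a familiar device; see for instance \cite{HS}. The point here is to arrange the telescoping in two independent parameters. We do not obtain a matching upper bound for $n\ge3$, nor for the bases $\B_\Omega$.

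\section*{Notation}
The relation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, and subscripts indicate parameters on which $C$ may depend. We write $A\sim B$ if $A\lesssim B\lesssim A$. The class $C^p(I)$ consists of the functions that are H\"older continuous of order $p$ on compact subsets of $I$. A dyadic rectangle is a product of two half-open dyadic intervals. For positive probability vectors $p,q$ on a finite set we put $D(p\|q)\coloneqq\sum p\log(p/q)$, with the natural logarithm. We use the log-sum inequality and Pinsker's inequality $\|p-q\|_1^2\le2D(p\|q)$; see \cite{CT}.

\section{A Nikodym-type set and the lower bounds}\label{s.nik}

Fix integers $n,L\ge2$ and put
\[
w\coloneqq\frac1{2nL},\qquad\beta\coloneqq\frac1{64L},\qquad\tau_c\coloneqq w(4\beta)^c\quad(0\le c\le n-1).
\]
Let $0<\sigma_1<\dots<\sigma_L\le1/100$ be any slopes with $\sigma_j\le\beta\tau_{n-2}\sigma_{j+1}$. For $1\le c\le n-1$ set $H_{c,j}\coloneqq8\tau_{c-1}\sigma_j$. Then
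\begin{equation}\label{e.sep}
H_{c,j}\le\sigma_j,\qquad 3\sigma_j\le\beta H_{c,i}\quad\text{if }i>j.
\end{equation}

\begin{lem}\label{l.nik}
There is a finite union $F\subset(0,1)^n$ of open axis-parallel rectangles, with $|F|\gtrsim_n1/L$, such that every $z\in F$ has indices $j_1,\dots,j_{n-1}\in\{1,\dots,L\}$ with the following property. If
\[
0\le s\le1,\qquad s-w<s'\le s,\qquad0\le u_c\le\sigma_{j_c}s+\tfrac14H_{c,j_c},
\]
and the point
\[
z'\coloneqq z+(s',\ \sigma_{j_1}s+u_1,\ \dots,\ \sigma_{j_{n-1}}s+u_{n-1})
\]
belongs to $F$, then $s<L^{-n}$ and $u_c<\beta H_{c,j_c}$ for all $c$.
\end{lem}

\begin{proof}
Define the periodic sets
\[
B_{c,j}\coloneqq H_{c,j}\big(\Z+(0,\beta)\big),\qquad B^*_{c,j}\coloneqq H_{c,j}\big(\Z+[-\beta,\beta]\big),
\]
and let $Y_{c,j}\coloneqq\big((0,1)\cap B_{c,j}\big)\setminus\bigcup_{i>j}B^*_{c,i}$. For fixed $c$ the sets $Y_{c,j}$ are pairwise disjoint. Given $J=(j_1,\dots,j_{n-1})$, write $|J|\coloneqq\sum_cj_c$ and put
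\[
F_J\coloneqq\big((2|J|-1)w,\,2|J|w\big)\times\prod_{c=1}^{n-1}Y_{c,j_c},\qquad F\coloneqq\bigcup_{J\in\{1,\dots,L\}^{n-1}}F_J.
\]

We first estimate $|F|$. The periods $H_{c,j}[k,k+1]$, $k\in\Z$, that are contained in $[0,1]$ have total length at least $99/100$. By \eqref{e.sep}, a period that meets $B^*_{c,i}$ for some $i>j$ lies in $H_{c,i}(\Z+[-2\beta,2\beta])$. The latter set meets $[0,1]$ in measure at most $5\beta$. Since $5\beta L<1/10$, the remaining periods have total length at least $1/2$, and so $|Y_{c,j}|\ge\beta/2$. The sets $F_J$ are disjoint, hence
\[
|F|\ge L^{n-1}w(\beta/2)^{n-1}\gtrsim_n1/L.
\]

Now let $z=(x,y)\in F_J$, use the indices $J$, and suppose that $z'=(x',y')\in F_{J'}$. The increments $d_c\coloneqq y_c'-y_c$ satisfy $0\le d_c\le3\sigma_{j_c}$. If $j_c'>j_c$ for some $c$, then \eqref{e.sep} gives $y_c\in B^*_{c,j_c'}$, which contradicts $y_c\in Y_{c,j_c}$. Thus $j_c'\le j_c$ for all $c$. If $J'\ne J$, it follows that $|J'|<|J|$ and therefore $x'<x-w$. This contradicts $s'>-w$. Hence $J'=J$, so $s'<w$ and $s<2\tau_0$.

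Suppose we know that $s<2\tau_{c-1}$ for some $c\le n-1$. Then
\[
0\le d_c\le2\sigma_{j_c}s+\tfrac14H_{c,j_c}<\tfrac34H_{c,j_c}.
\]
Both $y_c$ and $y_c'$ belong to $B_{c,j_c}$, so they lie in the same component of this set. Therefore $\sigma_{j_c}s+u_c=d_c<\beta H_{c,j_c}$. This gives the required bound for $u_c$, as well as $s<8\beta\tau_{c-1}=2\tau_c$. By induction $s<2\tau_{n-1}<L^{-n}$.
\end{proof}

We use the lemma in the following way. Let $\B$ be homothecy invariant. Suppose that every $z\in F$ lies in the closure of some $K\in\B$ with $K\subset(-1,3)^n$ and $|K\cap F|\le\varepsilon|K|$. Put $E\coloneqq(-1,3)^n\setminus F$ and let $\alpha<1-\varepsilon$. Arbitrarily small translates of $K$ contain $z$, so $\{M_\B\chi_E>\alpha\}$ contains $F$. It also contains the interior of $E$, which has measure $|E|$. Consequently
\begin{equation}\label{e.use}
C_\B(\alpha)-1\ge4^{-n}|F|\gtrsim_n1/L,\qquad\alpha<1-\varepsilon.
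\end{equation}

\begin{proof}[Proof of Theorem \ref{t.lower}]
For $z\in F$ take
\[
K\coloneqq z+\operatorname{diag}(1,\sigma_{j_1},\dots,\sigma_{j_{n-1}})K_0.
\]
Its points have the form considered in Lemma \ref{l.nik}, with $s'=s$ and $0<u_c<\sigma_{j_c}s$. Hence $K\cap F$ lies in the copy of $K$ contracted towards its vertex $z$ by the factor $L^{-n}$. Thus \eqref{e.use} holds with $\varepsilon=L^{-n^2}$. It remains to choose $L\coloneqq\lfloor(1-\alpha)^{-1/n^2}\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dir}]
An infinite set $\Omega$ has an accumulation point. After an orthogonal change of variables it therefore contains directions of arbitrarily small positive slope, and we choose $\sigma_1,\dots,\sigma_L$ among these slopes. Apply Lemma \ref{l.nik} with $n=2$. For $z\in F$ with index $j$ consider the rectangle
\[
K\coloneqq z+\{s(1,\sigma_j)+u(-\sigma_j,1):\ 0<s<1,\ 0<u<\tfrac14H_{1,j}\}\in\B_\Omega.
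\]
Here $\sigma_ju<w$, so the lemma applies with $s'=s-\sigma_ju$. It gives
\[
|K\cap F|\le L^{-2}\cdot4\beta\,|K|\le L^{-3}|K|.
\]
The first assertion follows from \eqref{e.use} with $L\coloneqq\lfloor(1-\alpha)^{-1/3}\rfloor+1$. It rules out H\"older continuity of order $1/2$ at $1$.

If $\Omega$ is finite, then $C_{\B_\Omega}(\alpha)-1\le\#\Omega\cdot(\CS(\alpha)-1)$. We conclude by \eqref{e.sol} and Theorem \ref{t.hp}.
\end{proof}

\section{Entropy estimates on dyadic rectangles}\label{s.ent}

From now on $n=2$. Fix an integer $t\ge3$ and write $N\coloneqq2^t$ and $\delta\coloneqq1/N$. Let $G\subset\R^2$ have finite measure. On $S\coloneqq[0,1)^2$ we consider
\[
f\coloneqq\chi_G+\delta^2,\qquad d\nu\coloneqq f\,dz.
\]
Divide a dyadic rectangle $Q\subset S$ into $N\times N$ congruent cells, indexed by $(i,j)\in\{0,\dots,N-1\}^2$ from the lower left corner. Let $p_Q(i,j)$ be the $\nu$-measure of the cell $(i,j)$ divided by $\nu(Q)$. Denote the marginals of $p_Q$ by $a_Q(i)$ and $b_Q(j)$, and the uniform distribution on $\{0,\dots,N-1\}$ by $\mathbf u$. Define
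\[
X_Q\coloneqq D(a_Q\|\mathbf u),\qquad Y_Q\coloneqq D(b_Q\|\mathbf u),\qquad Z_Q\coloneqq D(p_Q\|a_Q\otimes b_Q).
\]
Then
\begin{equation}\label{e.chain}
D(p_Q\|a_Q\otimes\mathbf u)=Z_Q+Y_Q,\qquad D(p_Q\|\mathbf u\otimes b_Q)=Z_Q+X_Q.
\end{equation}

The sum of $\nu(Q)Y_Q$ over all $Q$ may diverge, since a horizontal edge of $G$ is seen by rectangles of every width. The next lemma gives the sums that do converge.

\begin{lem}\label{l.ent}
Let $c_0\coloneqq2^{-9}$. With $Q$ ranging over the dyadic rectangles contained in $S$, we have
\[
\sum_Q\nu(Q)Z_Q+\sum_{Q:\,X_Q\ge c_0}\nu(Q)Y_Q+\sum_{Q:\,Y_Q\ge c_0}\nu(Q)X_Q\lesssim t^4|G|.
\]
\end{lem}

\begin{proof}
For $k,l\ge0$ let $f_{k,l}$ be the conditional expectation of $f$ on the dyadic rectangles of size $2^{-k}\times2^{-l}$. Let $f_{k,\infty}$ be obtained by averaging in the first variable only. Put $\Psi(r)\coloneqq r\log(r/\delta^2)$. This function is convex, and $0\le\Psi(r)\lesssim tr$ for $\delta^2\le r\le2$. By Jensen's inequality,
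\begin{equation}\label{e.total}
0\le e(k,l)\coloneqq\int_S\Psi(f_{k,l})\le\int_S\Psi(f)\lesssim t|G|,
\end{equation}
also when $l=\infty$. If $Q$ has size $2^{-k}\times2^{-l}$, then
\begin{align*}
\nu(Q)X_Q&=\int_Q\big[\Psi(f_{k+t,l})-\Psi(f_{k,l})\big],\\
\nu(Q)Y_Q&=\int_Q\big[\Psi(f_{k,l+t})-\Psi(f_{k,l})\big],\\
\nu(Q)Z_Q&=\int_Q\big[\Psi(f_{k+t,l+t})-\Psi(f_{k+t,l})-\Psi(f_{k,l+t})+\Psi(f_{k,l})\big].
\end{align*}
Sum the last identity over all $Q$ with $0\le k,l\le M$. The sum telescopes in both indices, leaving at most $4t^2$ terms of the form $\pm e(k',l')$. Letting $M\to\infty$ and using \eqref{e.total}, we get $\sum_Q\nu(Q)Z_Q\lesssim t^3|G|$.

For the second sum, fix a dyadic interval $I\subset[0,1)$ of length $2^{-k}$. Let $\mathcal J_I$ be the family of maximal dyadic intervals $J_0\subset[0,1)$ with $X_{I\times J_0}\ge c_0$. For each $J_0\in\mathcal J_I$, telescoping in $l$ gives
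\begin{equation}\label{e.vert}
\sum_{J\subset J_0}\nu(I\times J)Y_{I\times J}\le t\sup_l\int_{I\times J_0}\Psi(f_{k,l})\lesssim t^2\nu(I\times J_0),
\end{equation}
where the supremum is over $2^{-l}\le|J_0|$. On the other hand, the log-sum inequality in the second variable gives
\[
c_0\,\nu(I\times J_0)\le\nu(I\times J_0)X_{I\times J_0}\le\int_{J_0}\int_If_{k+t,\infty}\log\frac{f_{k+t,\infty}}{f_{k,\infty}}\,dx\,dy.
\]
The inner integral is nonnegative and equals $\int_I[\Psi(f_{k+t,\infty})-\Psi(f_{k,\infty})]\,dx$. The intervals of $\mathcal J_I$ are disjoint, so
\[
c_0\sum_I\sum_{J_0\in\mathcal J_I}\nu(I\times J_0)\le\sum_{k\ge0}\big[e(k+t,\infty)-e(k,\infty)\big]\lesssim t^2|G|.
\]
Together with \eqref{e.vert}, this bounds the second sum by a multiple of $t^4|G|$. The third sum is treated by exchanging the variables.
\end{proof}

We will bound relative entropies from below by the following standard observation.

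\begin{lem}\label{l.hell}
If $p(T)\le\frac14q(T)$ for some set $T$, then $D(p\|q)\ge\frac14q(T)$.
\end{lem}

\begin{proof}
The inequality $\log r\le r-1$ with $r=\sqrt{q/p}$ gives $D(p\|q)\ge\sum(\sqrt p-\sqrt q)^2$. By the triangle inequality in $\ell^2(T)$, this sum is at least $(\sqrt{q(T)}-\sqrt{p(T)})^2\ge\frac14q(T)$.
\end{proof}

\section{A Solyanik estimate for tubes}

For $z\in\R^2$ and $\ell,h>0$ we define a corner rectangle and a tube by
\begin{align*}
R(z,\ell,h)&\coloneqq z+[0,\ell/4]\times[0,h/4],\\
T(z,\ell,h)&\coloneqq z+\{(\ell s,hs'):\ 0\le s,s'\le1,\ |s-s'|\le2\delta\}.
\end{align*}

\begin{thm}\label{t.tube}
Let $A\ge1$ and $\delta=2^{-t}$ with $t\ge3$. Let $U\subset\R^2$ be open and of finite measure, and let $G\subset U$ be measurable. Suppose that for every $z\in G$ there are $\ell,h\in2^{\Z}$ such that
\begin{equation}\label{e.hyp}
R(z,\ell,h)\subset U\qquad\text{and}\qquad|G\cap T(z,\ell,h)|\le A\delta^2\ell h.
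\end{equation}
Then $|G|\lesssim(A\delta)^{1/2}\,t^2\,|U|$.
\end{thm}

\begin{proof}
Assume $|G|>0$ and put $\eta\coloneqq c_1(|G|/|U|)^2$, where $c_1$ is a small absolute constant. We must show that $\eta\lesssim A\delta t^4$, so we may suppose that
\begin{equation}\label{e.eta}
\eta\ge2^{11}A\delta.
\end{equation}

\emph{Step 1: choice of the points.}
The set $W\coloneqq\{\MS\chi_{U\setminus G}>1-\eta\}$ contains almost every point of $U\setminus G$. Hence \eqref{e.sol} gives $|G\cap W|\lesssim\eta^{1/2}|U|$, and we fix $c_1$ so small that $|G\cap W|\le|G|/2$. Let $z\in G\setminus W$ and let $(\ell,h)$ satisfy \eqref{e.hyp}. Approximating $R(z,\ell,h)$ by open rectangles containing $z$, we find that
\begin{equation}\label{e.rich}
|G\cap R(z,\ell,h)|\ge\eta\,\ell h/16.
\end{equation}

Enumerate the pairs $(\ell,h)$, and assign to each $z$ the first pair satisfying \eqref{e.hyp}. This assignment is measurable. There is a bounded set $G'\subset G\setminus W$ with $|G'|\ge|G|/4$ on which only finitely many pairs occur. Let $Q(z)$ be the dyadic rectangle of size $\ell\times h$ containing $z$.

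Translate $G$ and $U$ by a vector chosen uniformly from a large dyadic square. Each point $z$ of $G'$ then falls in the lower left quarter of $Q(z)$ with probability $1/4$. So after a suitable translation there is a set $G_0\subset G'$, with $|G_0|\ge|G|/16$, all of whose points have this property. A further translation preserving the finitely many grids in use, followed by a dilation by a power of $2$, allows us to assume that all the $Q(z)$ lie in $S$. We now use the notation of \S\ref{s.ent}.

\emph{Step 2: the diagonals of one rectangle.}
Fix $Q$ such that $G_Q\coloneqq\{z\in G_0:Q(z)=Q\}$ is nonempty. By a diagonal of $Q$ we mean the set of cells $(i,j)$ with a given value of $j-i$. Let $m$ be the number of diagonals that meet $G_Q$. On each of them take the cell $(i,j)$ with least $i$ that meets $G_Q$, pick a point $z\in G_Q$ in this cell, and put
\[
\Delta\coloneqq\{(i+k,j+k):\ 1\le k<N/2\}.
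\]
Since $i,j<N/2$, these are cells of $Q$. They are contained in $T(z,\ell,h)$. Every point of $G_Q$ on this diagonal lies in the cell $(i,j)$ or in a cell of $\Delta$. Let $T_Q$ be the union of these $m$ disjoint sets $\Delta$. Each cell has area $\delta^2|Q|$, so \eqref{e.hyp} gives
\begin{equation}\label{e.poor}
|G_Q|\le2Am\delta^2|Q|\qquad\text{and}\qquad\nu(Q)\,p_Q(T_Q)\le2Am\delta^2|Q|.
\end{equation}

\emph{Step 3: comparison with a product measure.}
Define
\[
q_Q\coloneqq\begin{cases}
a_Q\otimes\mathbf u&\text{if }X_Q\ge c_0,\\
\mathbf u\otimes b_Q&\text{if }X_Q<c_0\le Y_Q,\\
a_Q\otimes b_Q&\text{if }X_Q,Y_Q<c_0.
\end{cases}
\]
We claim that each of the sets $\Delta$ satisfies
\begin{equation}\label{e.model}
\nu(Q)\,q_Q(\Delta)\ge2^{-8}\eta\delta|Q|.
\end{equation}

In the first case the left side is $\delta$ times the $\nu$-measure of the columns $i+1,\dots,i+N/2-1$ of $Q$. The rectangle $R(z,\ell,h)$ is covered by these columns together with column $i$, which has area $\delta|Q|$. By \eqref{e.rich} and \eqref{e.eta}, the left side of \eqref{e.model} is at least $\delta(\eta/16-\delta)|Q|\ge\eta\delta|Q|/32$. The second case is the same with rows in place of columns.

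In the third case Pinsker's inequality gives $\|a_Q-\mathbf u\|_1\le1/16$, that is, $\sum(\mathbf u-a_Q)_+\le1/32$. Thus $a_Q<1/(2N)$ at no more than $N/16$ indices, and the same is true of $b_Q$. The set $\Delta$ has at least $3N/8$ cells, in distinct rows and distinct columns. Hence $q_Q\ge1/(4N^2)$ on at least $N/4$ of them, and $q_Q(\Delta)\ge\delta/16$. Since $\nu(Q)\ge\eta|Q|/16$ by \eqref{e.rich}, we again obtain \eqref{e.model}.

\emph{Step 4: summation.}
By \eqref{e.eta}, \eqref{e.poor}, and \eqref{e.model} we have $p_Q(T_Q)\le\frac14q_Q(T_Q)$. Lemma \ref{l.hell} then gives
\[
\nu(Q)D(p_Q\|q_Q)\ge2^{-10}m\eta\delta|Q|.
\]
Comparing this with the first inequality of \eqref{e.poor}, we get
\[
|G_Q|\le2^{11}\frac{A\delta}{\eta}\,\nu(Q)D(p_Q\|q_Q).
\]
By \eqref{e.chain}, $D(p_Q\|q_Q)$ equals $Z_Q+Y_Q$, $Z_Q+X_Q$, or $Z_Q$ in the three respective cases. Summing over $Q$ and applying Lemma \ref{l.ent}, we conclude that
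\[
\frac{|G|}{16}\le\sum_Q|G_Q|\lesssim\frac{A\delta}{\eta}\,t^4|G|.
\]
Hence $\eta\lesssim A\delta t^4$.
\end{proof}

\section{Bases of convex sets}

To pass from tubes to convex sets, we show that every point of a convex set is the end of a tube that lies in the set except near that end. We allow negative $\ell$ and $h$ in the definitions of $R(z,\ell,h)$ and $T(z,\ell,h)$, with the obvious meaning.

\begin{lem}\label{l.cone}
Let $0<\kappa\le1$. There are $A\ge1$ and a positive integer $r$, depending only on $\kappa$, with the following property. Let $K\subset\R^2$ be a bounded open convex set with $|K|\ge\kappa|R_K|$, let $z\in K$, and suppose that $|K\setminus E|\le\delta^2|K|$. Then there are $\ell,h\in\{\pm2^{k/r}:k\in\Z\}$ such that
\[
R(z,\ell,h)\subset R_K\qquad\text{and}\qquad|T(z,\ell,h)\setminus E|\le A\delta^2|\ell h|.
\]
\end{lem}

\begin{proof}
Put $\rho\coloneqq\kappa/4$ and choose $r$ with $2^{1/r}\le1+\rho/8$. Let $R_K$ have sides $\lambda_1,\lambda_2$, and rescale the axes so that it becomes a unit square. Then $K$ has area at least $\kappa$ and perimeter at most $4$. The area of a planar convex set is at most its perimeter times its inradius, so $K$ contains an open disc $B(z_0,\rho)$.

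The disc $B(z_0-z,\rho/2)$ contains a product of two closed intervals of length $\rho/2$, both in $[-1,1]$. Each of them contains a closed interval of length $\rho/8$ at distance at least $\rho/8$ from the origin. The moduli of the endpoints of such an interval have ratio at least $1+\rho/8$. Hence there is $v\in B(z_0-z,\rho/2)$ with $\rho/8\le|v_1|,|v_2|\le1$ such that $\ell\coloneqq\lambda_1v_1$ and $h\coloneqq\lambda_2v_2$ belong to $\{\pm2^{k/r}:k\in\Z\}$.

Both $z$ and $z+v$ lie in $K$, which gives the first assertion. By convexity $K$ contains $B(z+sv,s\rho/2)$ for $0<s\le1$. A point of the tube with parameters $(s,s')$ is within $2\delta$ of $z+sv$, so it lies in $K$ if $s>4\delta/\rho$. In the original coordinates, the rest of the tube has area at most $16\rho^{-1}\delta^2|\ell h|$. Moreover
\[
|K\setminus E|\le\delta^2\lambda_1\lambda_2\le64\rho^{-2}\delta^2|\ell h|.
\]
We may therefore take $A\coloneqq80\rho^{-2}$.
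\end{proof}

\begin{proof}[Proof of Theorem \ref{t.upper}]
Let $1-\alpha\le1/64$, and choose $\delta=2^{-t}$ with $t\ge3$ and $\delta^2/4<1-\alpha\le\delta^2$. Given $E$ with $0<|E|<\infty$, put
\[
F\coloneqq\{M_\B\chi_E>\alpha\}\setminus E,\qquad U\coloneqq\{\MS\chi_E>\kappa/2\}.
\]
The set $U$ is open, and $|U|\lesssim_\kappa|E|$ because $\MS$ is bounded on $L^2(\R^2)$. Each $z\in F$ lies in some $K\in\B$ with $|K\setminus E|\le\delta^2|K|$, and then $R_K\subset U$. Since $F\cap E=\emptyset$, Lemma \ref{l.cone} provides a pair $(\ell,h)$ with
\begin{equation}\label{e.final}
R(z,\ell,h)\subset U\qquad\text{and}\qquad|F\cap T(z,\ell,h)|\le A\delta^2|\ell h|.
\end{equation}

Sort the pairs $(\pm2^{k/r},\pm2^{k'/r})$ into $4r^2$ classes according to the two signs and the residues of $k$ and $k'$ modulo $r$. For a given class let $G$ be the measurable set of those $z\in F$ for which some pair in the class satisfies \eqref{e.final}. A single diagonal linear map takes all pairs of this class into $2^{\Z}\times2^{\Z}$, and it preserves ratios of measures. Theorem \ref{t.tube} therefore gives $|G|\lesssim(A\delta)^{1/2}t^2|U|$. Summing over the classes, we obtain
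\[
|\{M_\B\chi_E>\alpha\}|-|E|\le|F|\lesssim_\kappa\delta^{1/2}t^2|E|\lesssim(1-\alpha)^{1/4}\log^2\Big(\frac1{1-\alpha}\Big)|E|.\qedhere
\]
\end{proof}

\begin{remark}
We do not know whether the logarithm in Theorem \ref{t.upper} can be removed, whether $1/n^2$ is the critical exponent for dominated bases when $n\ge3$, or whether $1/3$ is the exact exponent for rectangles in lacunary directions. The proof of Theorem \ref{t.tube} uses that the width of a tube is a fixed fraction $\delta$ of the height of the rectangle it crosses, so that only $t$ scales enter each entropy. Lacunary rectangles can be arbitrarily thinner than this, and they would require a further argument.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BH} O. Beznosova and P. Hagelstein, \emph{Continuity of halo functions associated to homothecy invariant density bases}, Colloq. Math. \textbf{134} (2014), 235--243.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

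\bibitem{HP14} P. Hagelstein and I. Parissis, \emph{Solyanik estimates in harmonic analysis}, Springer Proc. Math. Stat. \textbf{108} (2014), 87--103.

\bibitem{HP15} P. Hagelstein and I. Parissis, \emph{Solyanik estimates and local H\"older continuity of halo functions of geometric maximal operators}, Adv. Math. \textbf{285} (2015), 434--453; arXiv:1409.3811.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{Muk} M. Mukherjee, \emph{A sharp covering theorem and Solyanik estimates for Euclidean balls}, preprint (2026), arXiv:2609.07880.

\bibitem{NSW} A. Nagel, E. M. Stein, and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

\bibitem{Sol} A. A. Solyanik, \emph{On halo functions for differentiation bases}, Mat. Zametki \textbf{54} (1993), no.~6, 82--89; English transl., Math. Notes \textbf{54} (1993), 1241--1245.

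\end{thebibliography}
\end{document}
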